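\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
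\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ac}{\operatorname{Ac}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}

\title[Derived endomorphisms of the unit]{The derived endomorphism algebra of the unit in an arbitrary monoidal abelian category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowen and Van den Bergh showed that the derived endomorphism algebra of the unit in a monoidal abelian category has a $B_\infty$-model, provided there are enough projectives and these are flat on one side. We study what happens when both hypotheses are removed. With no assumption at all on the tensor product, this algebra receives a morphism from a brace algebra which is bijective on cohomology in degrees $\le 1$ and injective in degree $2$. The morphism may be taken to be a quasi-isomorphism if there are enough flat objects. The same holds without flatness if the tensor product is right exact and the unit is a quotient of an object with projective tensor powers. When the endomorphism ring of the unit is the ground field, we determine exactly which dg-algebras occur: they are the derived invariants of the simply connected algebras in the Drinfeld centres of unipotent tensor categories. In particular, every simply connected dg-algebra occurs.
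\end{abstract}

\maketitle

\section{Introduction}
We work over a commutative ring $k$. The cup product and the braces turn the Hochschild complex of an algebra into a $B_\infty$-algebra \cite{GV,GJ}. For a $k$-projective algebra this complex computes the derived endomorphisms of the unit in the category of bimodules. This has led many authors to look for similar structure on $\REnd_\cA(I)$, where $(\cA,\ot,I)$ is a more general monoidal category which is abelian or exact.

\medskip

On the level of cohomology, Su\'arez-\'Alvarez \cite{Su} proved that $\Ext^\ast_\cA(I,I)$ is graded commutative whenever $\ot$ extends to the derived category. Hermann \cite{He} constructed a bracket, and Volkov and Witherspoon \cite{VW} showed that it is a Gerstenhaber bracket if $I$ has a \emph{power flat} projective resolution, that is, one whose tensor powers are again resolutions. On the level of complexes, Shoikhet \cite{Sh1,Sh2} proved a version of Deligne's conjecture, building on Kock and To\"en \cite{KT}. Lowen and Van den Bergh \cite[Theorem 1.1]{LV} then proved that if $\cA$ has enough projectives and $P\ot-$ is exact for every projective $P$, there is an $A_\infty$-quasi-isomorphism from a $B_\infty$-algebra to $\REnd_\cA(I)$. They suggested that their conditions could be weakened. In the opposite direction, Liu, Wang and Zhang \cite{LWZ} recently gave an explicit monoidal structure on the derived category of a $B_\infty$-algebra.

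\medskip

All these results on $\REnd_\cA(I)$ assume some compatibility between $\ot$ and exact sequences. In this paper a \emph{monoidal abelian category} is an abelian category with a monoidal structure whose tensor product is $k$-bilinear, and nothing more is assumed. Our first result is the following.

\begin{theorem}[see Theorem \ref{th:brace}]\label{intro:brace}
Let $(\cA,\ot,I)$ be a monoidal abelian category. There exist a brace algebra $\bB$ and a morphism of dg-algebras
\[
\beta:\bB\to\REnd_\cA(I)
\]
such that $H^n(\beta)$ is bijective for $n\le1$ and injective for $n=2$. In each of the following cases $\bB$ and $\beta$ may be chosen so that $\beta$ is a quasi-isomorphism.
\begin{enumerate}
\item Every object of $\cA$ is a quotient of an object $F$ such that $F\ot-$ is exact.
\item There is a morphism $\epsilon:P\to I$ such that $P^{\ot n}$ is projective for all $n\ge1$ and $\epsilon\ot X$ is an epimorphism for all $X\in\cA$.
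\end{enumerate}
\end{theorem}

Case (1) contains the theorem of Lowen and Van den Bergh and does not mention projectives. Case (2) does not mention flatness. It applies for instance if $\ot$ is right exact, there are enough projectives, and these are closed under $\ot$.

The brace algebra $\bB$ is the Hochschild complex of an algebra obtained by localising $I$. This is dual in spirit to the co-Hochschild complex used in \cite{LV}. The idea of localising a monoidal category is taken from \cite{KT,Sh1}, and on the level of $E_2$-algebras case (1) is also within reach of the methods of \cite{Lu}. The rest of the theorem rests on two ways in which flatness appears automatically: iterated extensions of $I$ are always rigid, and in case (2) the Amitsur complex of $\epsilon$ is a power flat resolution.

\medskip

One would of course like $\beta$ to be a quasi-isomorphism always. This turns out to be false, and our main result says exactly what is true instead when $\End_\cA(I)=k$ is a field. Following \cite{EG}, a \emph{unipotent tensor category} is a rigid monoidal abelian category $\cT$ with $\End(I)=k$, in which every object has finite length and all composition factors are isomorphic to $I$. Let $\hT$ be its ind-completion. By a \emph{coefficient algebra} over $\cT$ we mean a dg-algebra $\Lambda$ in the Drinfeld centre of $\hT$, concentrated in degrees $\ge0$, whose components are injective in $\hT$, and which is simply connected in the sense that
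\[
H^0(\Lambda)=I,\qquad H^1(\Lambda)=0.
\]
Its derived invariants form a dg-algebra $\Gamma(\Lambda)=\Hom_{\hT}(I,\Lambda)$.

\begin{theorem}[see Theorem \ref{th:class}]\label{intro:class}
Let $k$ be a field and let $\bR$ be a dg-algebra with $H^0(\bR)=k$. The following are equivalent.
\begin{enumerate}
\item $\bR\simeq\REnd_\cA(I)$ for some monoidal abelian category $\cA$.
\item $\bR\simeq\REnd_\cA(I)$ for some monoidal abelian category $\cA$ which has enough projectives and whose tensor product is right exact in each variable.
\item $\bR\simeq\Gamma(\Lambda)$ for some coefficient algebra $\Lambda$ over some unipotent tensor category.
\end{enumerate}
\end{theorem}

Taking for $\cT$ the category of finite dimensional vector spaces gives:

\begin{corollary}[see Corollary \ref{cor:simply}]\label{intro:cor}
Let $k$ be a field. Every dg-algebra $\bR$ with $H^{<0}(\bR)=0$, $H^0(\bR)=k$ and $H^1(\bR)=0$ is the derived endomorphism algebra of the unit in a symmetric monoidal abelian category with enough projectives and right exact tensor product.
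\end{corollary}

In particular the range of degrees in Theorem \ref{intro:brace} cannot be improved. Theorem \ref{intro:class} should be compared with a result of Schweigert and Woike \cite{SW} (see also \cite{FK}): over a finite tensor category, the derived invariants of a \emph{braided commutative} algebra in the Drinfeld centre form an $E_2$-algebra. According to Theorem \ref{intro:class}, a description by central coefficients is available for every monoidal abelian category with $\End(I)=k$, and the coefficients need not satisfy any commutativity condition.

\medskip

To prove (1)$\Rightarrow$(3) we take for $\cT$ the category of iterated extensions of $I$. It acts on $\cA$ from both sides. We make this action exact by passing to a Serre quotient, and we construct an injective resolution which is compatible with both actions (\S\ref{sec:coeff}). To prove (3)$\Rightarrow$(2) we build from $\Lambda$ an abelian category in which $I$ is simple, and we extend the two actions of $\cT$ to a tensor product on it by a pushout (\S\ref{sec:real}). Theorem \ref{intro:brace} holds for any ring $\End_\cA(I)$, but we do not know an analogue of Theorem \ref{intro:class} when this ring is larger than the ground field.

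\section{Notation and conventions}\label{sec:conv}
Categories and functors are $k$-linear. We enlarge the universe whenever we need a category to be small, and we suppress associativity and unit constraints. Complexes are graded cohomologically and $\Sigma$ is the shift. We write $C^-(\cA)$ for the dg-category of right bounded complexes and $K^-(\cA)$ for its homotopy category.

Let $\cA$ be a monoidal abelian category. An object $F$ is \emph{flat} if $F\ot-$ is exact. A complex $N\in C^-(\cA)$ is \emph{K-flat} if $N\ot N'$ is acyclic for every acyclic $N'\in C^-(\cA)$. Right bounded complexes of flat objects are K-flat. Since $\ot$ may be reversed, all our statements have mirror images.

A \emph{left dual} of $Y$ is an object $Y^\ast$ with morphisms $Y^\ast\ot Y\to I$ and $I\to Y\ot Y^\ast$ satisfying the two zigzag identities. Right duals ${}^\ast Y$ are defined symmetrically. If $Y$ has both duals then $Y\ot-$ and $-\ot Y$ have adjoints on both sides, so they are exact.

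For an object $I$ of an exact category $\cE$, we denote by $\REnd_\cE(I)$ its endomorphism algebra in the dg-quotient of the bounded (equivalently, right bounded) complexes by the acyclic ones \cite{Dr,Ke2}. This is well defined in the homotopy category of dg-algebras, where we write $\simeq$ for isomorphism. It may be computed from a projective or injective resolution of $I$ if there is one. An exact functor which induces an isomorphism on $\Ext^\ast(I,I)$ induces an isomorphism on $\REnd(I)$.

A \emph{brace algebra} is a $B_\infty$-algebra whose only non-trivial operations are the differential, the product and the braces. If $L$ is an algebra in a monoidal dg-category then its Hochschild complex $\prod_{n\ge0}\Sigma^{-n}\Hom(L^{\ot n},L)$ is a brace algebra, with the cup product as its product. See \cite{GV,GJ} and \cite[\S3.4, \S4.2]{LV}.

\section{Extensions of the unit}\label{sec:ext}
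In this section $\cA$ is an arbitrary monoidal abelian category.

\subsection{Duals}
Extensions of rigid objects are known to be rigid under various additional hypotheses, see \cite[Appendix]{KL}, \cite[\S4]{EP} and \cite[Appendix C]{CS}. The next lemma needs none. Its last step, an application of the five lemma, is as in \cite{EP}.

\begin{lemma}\label{lem:dual}
Let $0\to Y\xrightarrow{i}X\xrightarrow{p}I\to0$ be exact. Assume that $Y$ has a left dual $Y^\ast$ and that $Y^\ast\ot-$ is exact. Then $X$ has a left dual, which is an extension of $Y^\ast$ by $I$.
\end{lemma}

\begin{proof}
Let $e:Y^\ast\ot Y\to I$ and $c:I\to Y\ot Y^\ast$ be the duality morphisms. Push out the exact sequence $0\to Y^\ast\ot Y\to Y^\ast\ot X\to Y^\ast\to0$ along $e$. This gives an exact sequence $0\to I\xrightarrow{j}X'\xrightarrow{q}Y^\ast\to0$ and a morphism $u:Y^\ast\ot X\to X'$ with
\[
u(1\ot i)=je,\qquad qu=1\ot p.
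\]
The morphism $w=(1\ot u)(c\ot1):X\to Y\ot X'$ then satisfies
\[
wi=1\ot j,\qquad(1\ot q)w=cp.
\]
Hence $1\ot p-u(q\ot1):X'\ot X\to X'$ is killed by $q$, and $1\ot j-(i\ot1)w:X\to X\ot X'$ kills $i$. So we may define $\ev:X'\ot X\to I$ and $\coev:I\to X\ot X'$ by
\[
j\circ\ev=1\ot p-u(q\ot1),\qquad\coev\circ p=1\ot j-(i\ot1)w.
\]
Since $j$ is a monomorphism and $p$ is an epimorphism, we find
\begin{equation}\label{eq:four}
\begin{aligned}
\ev(j\ot1)&=p,&\qquad\ev(1\ot i)&=-e(q\ot1),\\
(p\ot1)\coev&=j,&(1\ot q)\coev&=-(i\ot1)c.
\end{aligned}
\end{equation}
Consider the zigzags $a=(1\ot\ev)(\coev\ot1)\in\End(X)$ and $b=(\ev\ot1)(1\ot\coev)\in\End(X')$. From \eqref{eq:four} and the zigzag identities for $Y$ we get
\[
pa=p,\qquad ai=i,\qquad bj=j,\qquad qb=q.
\]
By the five lemma $a$ and $b$ are invertible. Now replace $\coev$ by $(a^{-1}\ot1)\coev$. This preserves \eqref{eq:four}, so $b$ is still invertible, and it makes $a=1$. Then $b^2=(\ev\ot1)(1\ot a\ot1)(1\ot\coev)=b$, whence $b=1$.
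\end{proof}

\subsection{The extension closure}
Let $\cE\subset\cA$ be the full subcategory of objects admitting a finite filtration whose subquotients are isomorphic to $I$. It is closed under extensions, so it is an exact category.

\begin{proposition}\label{prop:E}
\begin{enumerate}
\item Every object of $\cE$ has a left and a right dual in $\cE$.
\item $\cE$ is closed under $\ot$, and $\ot$ is exact on $\cE$ in each variable.
\item $\Ext^n_\cE(I,I)\to\Ext^n_\cA(I,I)$ is bijective for $n\le1$ and injective for $n=2$.
\item If $k$ is a field and $\End_\cA(I)=k$ then $\cE$ is a unipotent tensor category, and the inclusion $\cE\to\cA$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show by induction on $n$ that an object with a filtration of length $n$ has both duals, and that these have filtrations of length $n$. Write it as an extension of $I$ by an object $Y$ of length $n-1$. By induction $Y^\ast$ exists and has both duals, so $Y^\ast\ot-$ is exact and Lemma \ref{lem:dual} applies. Right duals are treated symmetrically.

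(2) By (1), tensoring with an object of $\cE$ on either side is exact.

(3) Only the case $n=2$ needs an argument. A class in $\Ext^2_\cE(I,I)$ is the product of the class of an exact sequence $0\to Z\to W\to I\to0$ in $\cE$ with some $\alpha\in\Ext^1_\cE(Z,I)$. If it vanishes in $\cA$ then $\alpha$ extends to $\Ext^1_\cA(W,I)=\Ext^1_\cE(W,I)$, so it vanishes in $\cE$.

(4) By Ringel's simplification lemma \cite[\S1.2]{Ri}, the extension closure of an object whose endomorphism ring is a field is an exact abelian subcategory, with that object as its only simple object.
\end{proof}

\section{The $B_\infty$-structure}\label{sec:brace}
\subsection{Introduction}
We say that $I$ \emph{has enough K-flat resolutions} if for every quasi-isomorphism $X\to I$ in $C^-(\cA)$ there is a quasi-isomorphism $X'\to X$ with $X'$ K-flat. In this section we prove the following result.

\begin{theorem}\label{th:brace}
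Let $\cA$ be a monoidal abelian category.
\begin{enumerate}
\item There is a morphism of dg-algebras $\beta$ from a brace algebra to $\REnd_\cA(I)$ which induces on cohomology the map $\Ext^\ast_\cE(I,I)\to\Ext^\ast_\cA(I,I)$. In particular $H^n(\beta)$ is bijective for $n\le1$ and injective for $n=2$.
\item If $I$ has enough K-flat resolutions then there is a quasi-isomorphism of dg-algebras from a brace algebra to $\REnd_\cA(I)$.
\item In both cases listed in Theorem \ref{intro:brace}, $I$ has enough K-flat resolutions.
\end{enumerate}
\end{theorem}

\subsection{Localisations}
Put $\cC=C^-(\cA)$. We embed $\cC$ in the dg-category of right dg-modules over $\cC$. The latter is monoidal for Day convolution, which extends the tensor product of $\cC$ and commutes with colimits. Below, all direct sums and unions are taken in dg-modules.

Let $\cN$ be a set of objects of $\cC$ which is closed under shifts. A dg-module is \emph{$\cN$-cellular} if it is the union of a continuous well-ordered chain of submodules starting with $0$, whose successive inclusions are split as graded modules and have as cokernels direct sums of objects of $\cN$. A dg-module $Y$ is \emph{$\cN$-local} if $\Hom(N,Y)$ is acyclic for all $N\in\cN$. By transfinite induction, $\Hom(X,Y)$ is then acyclic for every $\cN$-cellular $X$.

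An \emph{$\cN$-localisation} of $I$ is a graded split monomorphism $I\to J$ with $\cN$-cellular cokernel and $\cN$-local target. It represents the Bousfield localisation of $I$ away from $\cN$ in the derived category of $\cC$. We use the following standard facts \cite[Theorem 2.1]{Ne}, \cite[\S4]{Ke2}, \cite[\S4]{Dr}. The restriction $\End(J)\to\Hom(I,J)$ is a quasi-isomorphism, $\End(J)$ is the endomorphism algebra of $I$ in the dg-quotient $\cC/\cN$, and
\begin{equation}\label{eq:verdier}
H^n\Hom(I,J)=\Hom_{K^-(\cA)/\langle\cN\rangle}(I,\Sigma^nI).
\end{equation}
Here $\langle\cN\rangle$ is the triangulated subcategory generated by $\cN$. If $\cN\subset\cN'$, then any morphism under $I$ from an $\cN$-localisation to an $\cN'$-localisation induces the canonical map on the right hand sides of \eqref{eq:verdier}. In particular, if $\Ac$ is the set of all acyclic complexes and $J$ is an $\Ac$-localisation of $I$, then $\End(J)$ is a model for $\REnd_\cA(I)$.

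\subsection{The Hochschild complex of a localisation}
\begin{proposition}\label{prop:machine}
Let $\cN\subset\cC$ be a set of acyclic K-flat complexes which is closed under shifts and tensor products. There exist a brace algebra $\bB$ and a morphism of dg-algebras $\beta:\bB\to\REnd_\cA(I)$ such that $H^n(\beta)$ is the canonical map
\[
\Hom_{K^-(\cA)/\langle\cN\rangle}(I,\Sigma^nI)\to\Ext^n_\cA(I,I).
\]
\end{proposition}

\begin{proof}
We first construct an $\cN$-localisation which is an algebra. Put $L_0=I$. Given the algebra $L_m$, let $V_m$ be the direct sum of the $\Sigma N$, taken over all $N\in\cN$ and all closed morphisms $f:N\to L_m$ of degree zero. Let $L_{m+1}$ be obtained from $L_m$ by freely adjoining $V_m$, with the differential twisted by the morphisms $f$, so that each $f$ becomes null-homotopic. Put $L=\bigcup_mL_m$. Every morphism from a representable module to $L$ factors through some $L_m$, so $L$ is $\cN$-local.

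As a graded module, $L$ is the direct sum of the words $V_{m_1}\ot\cdots\ot V_{m_r}$ with $r\ge0$. Give such a word the ordinal weight $\omega^{m_1}\oplus\cdots\oplus\omega^{m_r}$, where $\oplus$ is the natural sum. The twisting part of the differential replaces a letter $V_m$ by words in letters $V_{m'}$ with $m'<m$, so it strictly lowers the weight. Give $L^{\ot n}$ the sum of the weights of its factors. Its part of weight zero is $I$, and every other subquotient of the weight filtration is a direct sum of non-empty tensor products of objects of $\cN$. Thus the unit $I\to L^{\ot n}$ has $\cN$-cellular cokernel. It follows that $L$ is an $\cN$-localisation of $I$ and that
\begin{equation}\label{eq:units}
\Hom(L^{\ot n},L)\to\Hom(I,L)
\end{equation}
is a quasi-isomorphism for all $n\ge0$.

Let $\bB$ be the Hochschild complex of $L$. The projection $\pi:\bB\to\Hom(I,L)$ on the first factor is a morphism of dg-algebras, where $\Hom(I,L)$ has the convolution product. Now $\bB$ is the product totalisation of a cosimplicial complex, and \eqref{eq:units} is a levelwise quasi-isomorphism from it to the constant cosimplicial complex $\Hom(I,L)$. Product totalisation preserves levelwise quasi-isomorphisms. For the constant cosimplicial complex the cosimplicial differentials are alternately zero and the identity, so the projection on the first factor is a quasi-isomorphism. Hence $\pi$ is a quasi-isomorphism (compare \cite[\S5.2]{LV}).

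Next we construct an $\Ac$-localisation which is a left $L$-module. Put $J_0=L$. Let $J_{m+1}$ be the cone of the morphism of $L$-modules $\bigoplus L\ot N'\to J_m$, where the sum runs over all $N'\in\Ac$ and all closed morphisms $N'\to J_m$ of degree zero. Then $J=\bigcup_mJ_m$ is $\Ac$-local. The objects of $\cN$ are K-flat, so the weight filtration shows that each $L\ot N'$ is $\Ac$-cellular. So is $L/I$. Hence $I\to L\to J$ is an $\Ac$-localisation.

The action of $L$ on $J$ defines a morphism of dg-algebras $\Hom(I,L)\to\End(J)$. Its composition with $\End(J)\to\Hom(I,J)$ is induced by $L\to J$. We let $\beta$ be the composition $\bB\xrightarrow{\pi}\Hom(I,L)\to\End(J)$.
\end{proof}

\subsection{The Amitsur complex}
For a morphism $\epsilon:P\to I$ we consider the complex
\[
N(\epsilon)=(\cdots\to P^{\ot3}\xrightarrow{d_3}P^{\ot2}\xrightarrow{d_2}P\xrightarrow{d_1}I),
\]
where $d_0=0$ and $d_{n+1}=\epsilon\ot1_{P^{\ot n}}-1_P\ot d_n$. Thus $d_n$ is the alternating sum of the $n$ ways of applying $\epsilon$.

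\begin{lemma}\label{lem:amitsur}
Assume that $\epsilon\ot Z$ is an epimorphism for all $Z\in\cA$. Then $N(\epsilon)\ot X$ is acyclic for all $X\in\cA$. In particular $N(\epsilon)$ is acyclic and K-flat.
\end{lemma}

\begin{proof}
Let $z:Z\to P^{\ot n}\ot X$ be the kernel of $d_n\ot1_X$. Then
\[
(d_{n+1}\ot1_X)\circ(1_P\ot z)=\epsilon\ot z=z\circ(\epsilon\ot1_Z).
\]
As $\epsilon\ot1_Z$ is an epimorphism, the image of $d_{n+1}\ot1_X$ contains $Z$. The last claim follows since a right bounded double complex with acyclic rows has an acyclic total complex.
\end{proof}

\subsection{Proof of Theorem \ref{th:brace}}
(1) Let $\cN$ consist of the bounded complexes which are obtained by splicing short exact sequences in $\cE$. By Proposition \ref{prop:E} they are K-flat. A tensor product of two of them is an iterated cone of objects of $\cN$, so it lies in $\cN$ by \cite[\S10]{Bu}. If the cone of a morphism $X\to I$ lies in $\langle\cN\rangle$ then $X$ is homotopy equivalent to a bounded complex over $\cE$. So the right hand side of \eqref{eq:verdier} is $\Ext^n_\cE(I,I)$, and we conclude by Propositions \ref{prop:machine} and \ref{prop:E}(3).

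(2) Let $\cN$ consist of all acyclic K-flat complexes. It is a triangulated subcategory of $K^-(\cA)$ and it is closed under $\ot$. Since $I$ is K-flat, the cone of a quasi-isomorphism $X\to I$ lies in $\cN$ if and only if $X$ is K-flat. By hypothesis such quasi-isomorphisms are cofinal among all quasi-isomorphisms to $I$. So the map in Proposition \ref{prop:machine} is bijective.

(3) In the first case every right bounded complex receives a quasi-isomorphism from a right bounded complex of flat objects. In the second case Lemma \ref{lem:amitsur} shows that $P^\bullet=(\cdots\to P^{\ot2}\to P)$ is a projective resolution of $I$. It is K-flat, because both $I$ and the cone of $P^\bullet\to I$ are. Being a right bounded complex of projectives, $P^\bullet$ maps to every $X$ as in the definition by a quasi-isomorphism.\qed

\section{Coefficient algebras}\label{sec:coeff}
From now on $k$ is a field.

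\subsection{Main result}
Let $\cT$ be a unipotent tensor category and put $\hT=\Ind(\cT)$. The tensor product extends to $\hT$, where it is exact and commutes with colimits. The objects of $\hT$ are the left exact functors from $\cT^\op$ to vector spaces, and the injective objects are the exact functors. As an abelian category, $\hT$ is the category of comodules over a connected coalgebra $H$ \cite[Theorem 5.1]{Ta}. So every injective object is a direct sum of copies of the injective hull $Q$ of $I$. By adjunction, $Q\ot t$ and $t\ot Q$ are injective for $t\in\cT$. We write $\cZ(\hT)$ for the Drinfeld centre of $\hT$.

\begin{definition}
A \emph{coefficient algebra} over $\cT$ is a dg-algebra $\Lambda=\bigoplus_{n\ge0}\Lambda^n$ in $\cZ(\hT)$ such that each $\Lambda^n$ is injective in $\hT$, the unit induces an isomorphism $I\cong H^0(\Lambda)$, and $H^1(\Lambda)=0$. We put $\Gamma(\Lambda)=\Hom_{\hT}(I,\Lambda)$, with the convolution product.
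\end{definition}

\begin{example}
If $\cT$ is the category of finite dimensional comodules over a connected Hopf algebra, then $\cZ(\hT)$ is the category of Yetter--Drinfeld modules and $\Gamma(\Lambda)$ is the algebra of coinvariants of $\Lambda$.
\end{example}

\begin{theorem}\label{th:class}
Let $\bR$ be a dg-algebra with $H^0(\bR)=k$. Then conditions (1), (2), (3) of Theorem \ref{intro:class} are equivalent. If $\bR\simeq\REnd_\cA(I)$ then in (3) one may take for $\cT$ the extension closure of $I$ in $\cA$.
\end{theorem}

The proof is completed in \S\ref{sec:proof}. In the present section we pass from $\cA$ to a coefficient algebra, using the following intermediate notion.

\begin{definition}
An \emph{ambient category} for $\cT$ is a Grothendieck category $\cB$ with a $\cT$-bimodule structure such that $t\ot X\ot t'$ is exact in each of its three variables, together with a fully faithful bimodule functor $\cT\to\cB$ whose essential image is closed under extensions.
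\end{definition}

The functor $\cT\to\cB$ is automatically exact, and we treat it as an inclusion.

\subsection{Restoring exactness}
Let $\cA$ be a monoidal abelian category with $\End(I)=k$, and let $\cT$ be the extension closure of $I$. By Proposition \ref{prop:E}, $\cT$ is a unipotent tensor category and $t\ot X\ot t'$ is exact in $X\in\cA$. We do not know that it is exact in $t$ and $t'$, but the defect is invisible to $I$.

\begin{proposition}\label{prop:ambient}
There is an ambient category $\cB$ for $\cT$ with $\REnd_\cB(I)\simeq\REnd_\cA(I)$.
\end{proposition}

\begin{proof}
Extend the two actions by filtered colimits to actions of $\hT$ on $\Ind(\cA)$. They are exact in the variable from $\Ind(\cA)$ and commute with direct sums. Hence
\[
\cK=\{K\in\cA\mid Q\ot K\ot Q=0\}
\]
is a Serre subcategory of $\cA$. It is stable under both actions of $\cT$, since $Q\ot t$ and $t\ot Q$ are direct sums of copies of $Q$.

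Let $\sigma$ be a short exact sequence in $\cT$, viewed as a complex. Then $Q\ot\sigma$ is a short exact sequence of injectives, so it splits. Thus $Q\ot\sigma\ot X\ot Q$ is acyclic for every $X\in\cA$, which means that the cohomology of $\sigma\ot X$ lies in $\cK$. The same holds for $X\ot\sigma$. Therefore the induced bimodule structure on $\cA/\cK$ is exact in all three variables.

We claim that
\begin{equation}\label{eq:orth}
\Ext^n_\cA(t,K)=0\qquad\text{for all }t\in\cT,\ K\in\cK,\ n\ge0.
\end{equation}
The object $Q$ is the filtered union of its subobjects $u\in\cT$ containing $I$, and $K$ is finitely presented in $\Ind(\cA)$. So for some such $u$ the morphism $K\to u\ot K\ot u$ is zero. Put $t'=u^\ast\ot t\ot{}^\ast u$. The duals of $I\to u$ give an epimorphism $t'\to t$ in $\cT$, with kernel $t''$ say. Under the adjunction isomorphism $\Ext^n(t,u\ot K\ot u)\cong\Ext^n(t',K)$, the map induced by $K\to u\ot K\ot u$ becomes the pullback $\Ext^n(t,K)\to\Ext^n(t',K)$. So this pullback is zero, and $\Ext^{n-1}(t'',K)\to\Ext^n(t,K)$ is surjective. Now \eqref{eq:orth} follows by induction on $n$, starting from $\Ext^{-1}=0$.

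The category $D^b(\cA/\cK)$ is the Verdier quotient of $D^b(\cA)$ by the complexes with cohomology in $\cK$ \cite[Theorem 3.2]{Mi}. By \eqref{eq:orth} the quotient functor therefore preserves the groups $\Ext^n(t,t')$ for $t,t'\in\cT$. Put $\cB=\Ind(\cA/\cK)$, with the actions extended by filtered colimits. The functor $D^b(\cA/\cK)\to D^b(\cB)$ is fully faithful \cite[Theorem 15.3.1]{KS}, so $\Ext^n_\cB(t,t')=\Ext^n_\cA(t,t')$ for all $n$. The cases $n=0,1$ show that $\cB$ is an ambient category, and the case $t=t'=I$ gives the last assertion.
\end{proof}

\subsection{A resolution compatible with both actions}
Let $\cP$ be the category of bilinear functors from $\cT^\op\times\cT^\op$ to vector spaces.

\begin{lemma}\label{lem:split}
A short exact sequence in $\cP$ whose terms are exact in each variable is split.
\end{lemma}

\begin{proof}
The functors which are left exact in each variable form a category equivalent to that of $H\ot H$-comodules, a comodule $M$ corresponding to
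\[
F(s,s')=\Hom_{H\ot H}(s\boxtimes s',M).
\]
Our sequence corresponds to an exact sequence of comodules. So it suffices to show that $M$ is injective if $F$ is exact in each variable.

Since $F(s,-)$ is exact, the space $\Hom_H(s,M)$, formed with respect to the first coaction, is injective for the second coaction. Let $s$ run through the duals of the finite dimensional subcoalgebras of $H$. Then $M$ is the filtered union of these spaces, so $M$ is injective for the second coaction. Since $F(-,I)$ is exact, the coinvariants of the second coaction are injective for the first one. The spectral sequence for the composition of the two coinvariant functors now gives $\Ext^1_{H\ot H}(k,M)=0$. As $H\ot H$ is connected, $M$ is injective.
\end{proof}

Recall that a monad $(G,\mu,\eta)$ has a standard complex \cite{Go,BB}
\begin{equation}\label{eq:godement}
0\to X\xrightarrow{\eta}GX\to G^2X\to\cdots.
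\end{equation}
The differential on $G^{n+1}X$ is $\sum_{i=0}^{n+1}(-1)^i\delta^i$, where $\delta^i=G^i\eta G^{n+1-i}$.

\begin{lemma}\label{lem:monad}
Let $\cB$ be an ambient category for $\cT$. There is a monad $(G,\mu,\eta)$ on $\cB$ such that $G$ is a $\cT$-bimodule functor, $\mu$ and $\eta$ are morphisms of bimodule functors, and \eqref{eq:godement} is an injective resolution for every $X\in\cB$.
\end{lemma}

\begin{proof}
Choose an injective cogenerator $J$ of $\cB$ and define $\Phi:\cB\to\cP^\op$ by
\[
\Phi X(s,s')=\Hom_\cB(s\ot X\ot s',J).
\]
This is a bimodule functor if $\cT$ acts on $\cP^\op$ by $(t\cdot F\cdot t')(s,s')=F(s\ot t,t'\ot s')$. It is exact and faithful and it preserves colimits, so it has a right adjoint $\Psi$. Since $\cT$ is rigid, $\Psi$ is a bimodule functor and the unit and counit are morphisms of bimodule functors \cite[\S2]{DSS}. Put $G=\Psi\Phi$.

After applying $\Phi$, the complex \eqref{eq:godement} is contracted by the counit. So it is exact. Furthermore
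\[
\Hom_\cB(Y,GX)=\Hom_\cP(\Phi X,\Phi Y).
\]
Each $\Phi Y$ is exact in both variables, so by Lemma \ref{lem:split} the functor $\Phi$ sends short exact sequences to split ones. Hence $\Hom_\cB(-,GX)$ is exact.
\end{proof}

\subsection{The algebra in the centre}
\begin{proposition}\label{prop:coeff}
Let $\cB$ be an ambient category for $\cT$. There is a coefficient algebra $\Lambda$ over $\cT$ with $\Gamma(\Lambda)\simeq\REnd_\cB(I)$.
\end{proposition}

\begin{proof}
Let $G$ be as in Lemma \ref{lem:monad}. For $X,Y\in\cB$ put $\cD^n(X,Y)=\Hom_\cB(X,G^{n+1}Y)$, with the differential coming from \eqref{eq:godement}. For $f\in\cD^p(X,Y)$ and $g\in\cD^q(Y,Z)$ put
\[
g\ast f=G^p\mu G^q\circ G^{p+1}g\circ f\ \in\ \cD^{p+q}(X,Z).
\]
The monad axioms show that $\ast$ is associative with unit $\eta$, and that
\[
\delta^i(g\ast f)=
\begin{cases}
g\ast\delta^if&\text{if }i\le p,\\
\delta^{i-p}g\ast f&\text{if }i>p,
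\end{cases}
\qquad\qquad g\ast\delta^{p+1}f=\delta^0g\ast f.
\]
Hence $\cD$ is a dg-category with composition $gf=(-1)^{pq}g\ast f$.

Write $Y^\bullet$ for the injective resolution $G^{\bullet+1}I$. By Yoneda's lemma, composition in $\cD$ defines a morphism of dg-algebras $\cD(I,I)\to\End(Y^\bullet)$. Its composition with the quasi-isomorphism $\End(Y^\bullet)\to\Hom(I,Y^\bullet)=\cD(I,I)$ is the identity. Thus $\cD(I,I)\simeq\REnd_\cB(I)$.

Let $h:\cB\to\hT$ be the right adjoint of the ind-extension of $\cT\to\cB$. Like $\Psi$, it is a $\cT$-bimodule functor. Put $\Lambda^n=hG^{n+1}I$. Since $hG^{n+1}$ is a bimodule functor we have isomorphisms
\[
t\ot\Lambda^n\cong hG^{n+1}t\cong\Lambda^n\ot t\qquad(t\in\cT).
\]
Their composition is a half-braiding, and it extends to all of $\hT$ by colimits. So $\Lambda^n$ is an object of $\cZ(\hT)$. The corresponding bimodule endofunctor $M^n=-\ot\Lambda^n$ of $\hT$ satisfies
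\[
\cD^n(t,t')=\Hom_{\hT}(t,M^nt')\qquad(t,t'\in\cT).
\]
Evaluation at $I$ identifies morphisms between colimit preserving bimodule endofunctors with morphisms in $\cZ(\hT)$, and composition of such functors with the tensor product.

Each $g:t'\to M^qt''$ gives, by composition in $\cD$, a morphism $M^pt'\to M^{p+q}t''$. These morphisms are compatible with morphisms $t'\to t'_1$ over $M^qt''$, and $M^pM^qt''$ is the colimit of the $M^pt'$ over all $g$. So they assemble into a natural transformation $M^pM^q\to M^{p+q}$. It is a morphism of bimodule functors because $\mu$ is one. Likewise the differential and the identities of $\cD$ come from morphisms of bimodule functors $M^n\to M^{n+1}$ and $\operatorname{id}\to M^0$. We obtain a product $\Lambda^q\ot\Lambda^p\to\Lambda^{p+q}$, a differential and a unit in $\cZ(\hT)$. The axioms of a dg-algebra are inherited from $\cD$, and by construction $\Gamma(\Lambda)=\cD(I,I)$.

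The functor $\Hom(-,\Lambda^n)=\Hom_\cB(-,G^{n+1}I)$ is exact on $\cT$, so $\Lambda^n$ is injective. Since $h$ is left exact and $\cT\to\cB$ is fully faithful, $H^0(\Lambda)=hI=I$. Finally, a morphism $t\to Z^1(\Lambda)$ with $t\in\cT$ represents an extension $0\to I\to t'\to t\to0$ in $\cB$. We have $t'\in\cT$, and the pullback of this extension to $t'$ splits. So $t'\to t\to Z^1(\Lambda)$ factors through $\Lambda^0$, and hence $t\to H^1(\Lambda)$ is zero. This proves $H^1(\Lambda)=0$.
\end{proof}

\section{Realising a coefficient algebra}\label{sec:real}
In this section $\Lambda$ is a coefficient algebra over a unipotent tensor category $\cT$.

\subsection{An exact category of dg-modules}
Let $\Mod(\Lambda)$ be the abelian category of right dg-modules over $\Lambda$ in $\hT$, with closed morphisms of degree zero. If $M$ is such a module then so is $t\ot M\ot t'$, where we use the half-braiding to move $\Lambda$ past $t'$. This defines a $\cT$-bimodule structure on $\Mod(\Lambda)$ which is exact in all variables, and $t\mapsto t\ot\Lambda$ is an exact bimodule functor. We have
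\begin{equation}\label{eq:free}
\Hom(t\ot\Lambda,M)=\Hom_{\hT}(t,Z^0M).
\end{equation}
Let $\cF\subset\Mod(\Lambda)$ be the full subcategory of modules with a finite filtration whose subquotients are of the form $\Sigma^n\Lambda$ with $n\ge0$. It is closed under extensions, so it is an exact category. It contains the modules $t\ot\Lambda$ and it is stable under both actions.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The functor $\cT\to\cF$, $t\mapsto t\ot\Lambda$, is fully faithful and its essential image is closed under extensions.
\item Every non-zero morphism $f:X\to\Lambda$ in $\cF$ is an admissible epimorphism.
\item $\REnd_\cF(\Lambda)\simeq\Gamma(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from \eqref{eq:free} and $Z^0(\Lambda)=I$. Let $M$ be an extension of $t\ot\Lambda$ by $t'\ot\Lambda$. It is concentrated in degrees $\ge0$, and since $H^1(\Lambda)=0$ the object $Z^0M=H^0M$ is an extension of $t$ by $t'$. By the five lemma $Z^0M\ot\Lambda\to M$ is an isomorphism.

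(2) By \eqref{eq:free}, $\Hom(\Sigma^n\Lambda,\Lambda)$ is $k$ for $n=0$ and zero for $n>0$. Let $(X_j)_j$ be a filtration of $X$ as in the definition of $\cF$, and let $j$ be minimal with $f(X_j)\ne0$. Then $f$ induces an isomorphism $X_j/X_{j-1}\to\Lambda$. So $f$ is an epimorphism and its kernel is an extension of $X/X_j$ by $X_{j-1}$, which lies in $\cF$.

(3) Since the components of $\Lambda$ are injective, an extension of a shift of $\Lambda$ by a shift of $\Lambda$ splits as a sequence of graded modules. It follows that every short exact sequence in $\cF$ is graded split, and hence that contractible modules are injective in $\cF$.

Let $W_n\in\cF$ be the cone of the identity of $\Sigma^n\Lambda$. As a graded module it is free on two generators $e_n$ and $de_n$, with $|e_n|=-n-1$. A closed morphism out of $W_n$ is given by an arbitrary image of $e_n$. Splicing the exact sequences $0\to\Sigma^n\Lambda\to W_n\to\Sigma^{n+1}\Lambda\to0$, we obtain an injective resolution
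\[
W_\bullet=(W_0\xrightarrow{\partial}W_1\xrightarrow{\partial}\cdots),\qquad\partial(e_n)=de_{n+1},
\]
of $\Lambda$ in $\cF$. For $x\in\Gamma(\Lambda)^q$ define $\lambda_x:W_n\to W_{n+q}$ by
\[
\lambda_x(e_n)=(-1)^{nq+q(q+1)/2}\,e_{n+q}\,x.
\]
Evaluating on $e_n$ one finds $\lambda_x\lambda_y=\lambda_{xy}$ and $\partial\lambda_x-(-1)^q\lambda_x\partial=\lambda_{dx}$. So $\lambda:\Gamma(\Lambda)\to\End(W_\bullet)$ is a morphism of dg-algebras. Its composition with the quasi-isomorphism $\End(W_\bullet)\to\Hom(\Lambda,W_\bullet)$ sends $x$ to $\pm d(e_qx)\in\Hom(I,Z^0W_q)$. This composition is bijective, because a cocycle of $W_q$ is determined by its coefficient of $de_q$, and this coefficient is arbitrary. Hence $\lambda$ is a quasi-isomorphism.
\end{proof}

\subsection{The abelian envelope}
Let $\cB$ be the category of left exact functors from $\cF^\op$ to vector spaces. We recall the properties of the Gabriel--Quillen embedding \cite[Appendix A]{Bu}. The category $\cB$ is Grothendieck. The Yoneda functor $\cF\to\cB$ is exact and fully faithful, and its image is closed under extensions and consists of finitely presented generators. Moreover:
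\begin{itemize}
\item[$(\ast)$] for every epimorphism $M\to X$ in $\cB$ with $X\in\cF$, there is a morphism $X'\to M$ with $X'\in\cF$ such that $X'\to X$ is an admissible epimorphism in $\cF$.
\end{itemize}
By $(\ast)$ and \cite[Theorem 12.1]{Ke1}, $D^b(\cF)\to D^b(\cB)$ is fully faithful. We identify $t\in\cT$ with $t\ot\Lambda\in\cB$. Lemma \ref{lem:F}(3) then gives
\begin{equation}\label{eq:rendB}
\REnd_\cB(I)\simeq\Gamma(\Lambda).
\end{equation}

The actions of $\cT$ on $\cF$ extend to actions on $\cB$ by colimit preserving functors. These functors are exact, since the duals provide adjoints on both sides. The actions are also exact in the variable from $\cT$. Indeed, this holds on direct sums of objects of $\cF$, and the general case follows by taking a left resolution by such sums. Extending once more by filtered colimits, we obtain a $\hT$-bimodule structure on $\cB$ which is exact in all variables.

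The object $I$ is simple in $\cB$. For if $M\subset I$ is non-zero then it receives a non-zero morphism from some $X\in\cF$, and $X\to I$ is an epimorphism by Lemma \ref{lem:F}(2). By Lemma \ref{lem:F}(1), $\cT$ is therefore the Serre subcategory of $\cB$ consisting of the objects of finite length with all composition factors $I$. Its objects are finitely presented, so $\hT$ is identified with the full subcategory of those objects of $\cB$ which are sums of subobjects in $\cT$.

For $M\in\cB$ let $hM\subset M$ be the largest subobject lying in $\hT$. The functor $h$ is left exact, and $hM=0$ if and only if $\Hom(I,M)=0$.

\begin{lemma}\label{lem:h}
For $M\in\cB$ and $v\in\hT$ we have
\[
h(M/hM)=0,\qquad h(v\ot M)=v\ot hM,\qquad h(M\ot v)=hM\ot v.
\]
\end{lemma}

\begin{proof}
Suppose that $I\subset M/hM$, and let $M_1\subset M$ be its preimage. By $(\ast)$ there is a morphism $X\to M_1$ such that $X\to I$ is an admissible epimorphism in $\cF$. Its kernel $X''$ is finitely presented and maps to $hM$, so the image of $X''$ lies in $\cT$. The image of $X$ in $M$ is an extension of $I$ by the image of $X''$. So it lies in $\cT$, and hence in $hM$. This is a contradiction.

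Put $M'=M/hM$ and write $v$ as a filtered colimit of objects $t\in\cT$. Then
\[
\Hom(I,v\ot M')=\varinjlim\Hom(t^\ast,M')=0.
\]
Since $v\ot hM\in\hT$, the second formula follows by applying $h$ to the exact sequence $0\to v\ot hM\to v\ot M\to v\ot M'\to0$. The third formula is symmetric.
\end{proof}

\subsection{The tensor product}
For $X,Y\in\cB$ we define $X\circledast Y$ to be the pushout of
\[
X\ot hY\longleftarrow hX\ot hY\longrightarrow hX\ot Y.
\]
This only uses the actions of $\hT$ on $\cB$.

\begin{proposition}\label{prop:tensor}
$(\cB,\circledast,I)$ is a monoidal abelian category, and $\circledast$ is left exact in each variable. If $\cT$ is the category of finite dimensional vector spaces then $\circledast$ is symmetric.
\end{proposition}

\begin{proof}
Since $hX\ot hY\to hX\ot Y$ is a monomorphism, we have a natural exact sequence
\begin{equation}\label{eq:ses}
0\to X\ot hY\to X\circledast Y\to hX\ot(Y/hY)\to0.
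\end{equation}
By Lemma \ref{lem:h} the functor $h$ kills the last term, and so
\begin{equation}\label{eq:hmon}
h(X\circledast Y)=h(X\ot hY)=hX\ot hY.
\end{equation}
The actions of $\hT$ preserve pushouts. Together with \eqref{eq:hmon} this shows, by induction on $n$, that every bracketed product of $X_1,\dots,X_n$ is canonically the wide pushout of the $n$ morphisms
\[
hX_1\ot\cdots\ot hX_n\longrightarrow hX_1\ot\cdots\ot X_j\ot\cdots\ot hX_n\qquad(1\le j\le n).
\]
For $n=3$ this identification defines the associativity constraint. Since $hI=I$ we have $X\circledast I=X=I\circledast X$. The pentagon and triangle axioms may be checked on each of the $n$ objects from which the wide pushout is formed, and there they are axioms of the $\hT$-bimodule category $\cB$.

As functors of $X$, the first term of \eqref{eq:ses} is exact and the last one is left exact. By the snake lemma the middle term is left exact. The other variable is treated symmetrically.

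If $\hT$ is the category of vector spaces then both actions are the usual tensoring with vector spaces. The symmetry of vector spaces then exchanges the two halves of the pushout, and this defines a symmetry for $\circledast$.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}\label{sec:proof}
The implication (2)$\Rightarrow$(1) is trivial. The implication (1)$\Rightarrow$(3), with the stated choice of $\cT$, follows from Propositions \ref{prop:ambient} and \ref{prop:coeff}.

Assume (3). Reverse the tensor product of $\cT$, and invert the half-braiding of $\Lambda$. With the usual Koszul sign in its multiplication, $\Lambda$ becomes a coefficient algebra $\Lambda'$ over the reversed category, and $\Gamma(\Lambda')=\Gamma(\Lambda)^\op$. Apply the constructions of this section to $\Lambda'$. By \eqref{eq:rendB} and Proposition \ref{prop:tensor} we obtain a Grothendieck category $\cB$ with a left exact tensor product and with $\REnd_\cB(I)\simeq\bR^\op$. Since $\cB$ has enough injectives, $\cA=\cB^\op$ has enough projectives. Its tensor product is right exact and $\REnd_\cA(I)\simeq\bR$. This proves (2).\qed

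\begin{corollary}\label{cor:simply}
Let $\bR$ be a dg-algebra with $H^{<0}(\bR)=0$, $H^0(\bR)=k$ and $H^1(\bR)=0$. Then $\bR\simeq\REnd_\cA(I)$ for a symmetric monoidal abelian category $\cA$ with enough projectives and right exact tensor product.
\end{corollary}

\begin{proof}
The algebra $\bR$ has a free model with generators in degrees $\ge2$ \cite{HL}. Such a model is a coefficient algebra over the category of finite dimensional vector spaces. Now apply the proof of (3)$\Rightarrow$(2) together with the last assertion of Proposition \ref{prop:tensor}.
\end{proof}

\begin{remark}
Take $\bR=k\langle x,y\rangle$ with $|x|=|y|=2$ and zero differential. The cohomology of a $B_\infty$-algebra is graded commutative, so no $A_\infty$-morphism from a $B_\infty$-algebra to $\bR$ is surjective on $H^2$. Hence ``injective'' cannot be replaced by ``bijective'' in the first part of Theorem \ref{intro:brace}, even for symmetric monoidal categories with enough projectives and right exact tensor product. The assumption $H^1(\bR)=0$ in Corollary \ref{cor:simply} cannot be dropped either: by Theorem \ref{intro:brace}, the free algebra on two generators of degree one does not occur.
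\end{remark}

\end{document}
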